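\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pr}[1]{\mathbb{P}^{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\nneg}{neg}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Char}{char}

\begin{document}

\title[Configuration types and disjoint negative curves]
{Classifying configuration types of points in $\pr2$
by counting disjoint negative curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Geramita, Harbourne and Migliore classified sets of seven or eight
points of $\pr2$ according to the Hilbert functions of the fat point
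subschemes they support. The main step is to decide which formal
configurations of lines, conics and cubics are represented by actual
points over a given algebraically closed field. We give a short proof
of this classification, which needs neither a list of the
configurations nor a classification of root subsystems or of elliptic
surfaces. We show that a formal configuration is representable in every
characteristic if and only if it has at most five pairwise orthogonal
members, and we determine the thirteen remaining configurations and
their characteristics. This corrects one entry of the original
statement: type 95 does not occur in characteristic 2.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The Hilbert functions of finite sets of points in projective space have
been known since \cite{GMR}. The problem becomes much harder when the
points carry multiplicities, even for double points in the plane
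\cite{GMS}. It does have a complete answer for $r\le8$ points of $\pr2$.
A vanishing theorem of Harbourne \cite{H1} implies that the Hilbert
functions of all the schemes $m_1p_1+\cdots+m_rp_r$ are then governed by
the curves of self-intersection at most $-2$ on the blow-up of the
points. These curves come from lines through three or more of the
points, conics through six or more, and cubics through eight which are
singular at one of them. What has to be decided is which collections of
such curves occur.

Guardo and Harbourne \cite{GuH1} did this for six points, and Geramita,
Harbourne and Migliore \cite{GHM} did it for seven and eight. The paper
\cite{GHM} lists the collections allowed by Bezout's theorem, called
formal configuration types. There are 29 for seven points and 146 for
eight. Its main results \cite[Theorems 5.4 and 5.7]{GHM} say in which
characteristics each type is representable. The proof for eight points
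goes through the list. It computes a torsion group for each of the first
96 types, makes further explicit checks when this group is inconclusive,
treats nine more types individually, and obtains the others by adding a
point to a seven point type.

In this paper we show that the answer is controlled by one number. Let
$\nu$ be the largest number of pairwise orthogonal classes in the type;
geometrically, it counts pairwise disjoint curves on the blow-up. Types
with $\nu\le5$ are representable over every algebraically closed field.
Types with $\nu=6$ are representable exactly when the characteristic is
not 2. There are five eight point types with $\nu\ge7$, of which two are
representable exactly in characteristic 2 and three are never
representable. This agrees with \cite{GHM} except for type 95, which is
said there to be representable in all characteristics. In fact it has
$\nu=6$ and fails in characteristic 2. Remark \ref{rem95} confirms this
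independently.

The proof has two parts. If four of the points are collinear, then at
most four lie off their line, and everything can be read from the pencil
of conics through a quadrangle (Section \ref{long}). The case of seven
points on a conic is easier still. In all other cases the classes are
roots of the lattice $E_8$ (Section \ref{cubic}). Since a root has
degree at most 3, the connected components of a type then have at most
three members. Together with a parity argument, this bounds all the
torsion groups at once. A type with $\nu\ge6$ gives rise to eight
orthogonal roots whose degrees satisfy $\sum d_i^2=16$, and the
exceptional types come from the two relevant solutions of this equation.

We now describe what we take from earlier work. The passage from a
homomorphism into the group of a cubic to a set of points (Lemmas
\ref{graph}(a) and \ref{period}) is the standard method, used in
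\cite[Lemma 5.6]{GHM} and \cite{GuH2}; we include proofs. The binary
code of a set of disjoint $(-2)$-curves goes back to Beauville
\cite{Be}, and is applied to rational surfaces in \cite{DMP}. Lemma
\ref{desargues} is a form of Desargues' involution theorem. The surfaces
of Section \ref{cubic} are weak del Pezzo surfaces, whose configurations
of $(-2)$-curves were found by Du Val \cite{DV} over $\mathbb{C}$ and by
Stadlmayr \cite{St} in all characteristics; see also \cite{KN}. The
paper \cite{St} also works with torsion conditions. It allows infinitely
near points, and it relies on the list of root sublattices of $E_8$ and
on classifications of rational elliptic and quasi-elliptic surfaces.
Line and conic conditions on eight points over $\mathbb{C}$ are studied
in \cite{BGS}. We use none of these classifications, and from \cite{GHM}
we use only the definitions and the numbering of the types.

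Our proof of the representability theorems needs only textbook facts
about surfaces, plane cubics and $E_8$. For completeness we also rederive
the connection with Hilbert functions (Proposition \ref{hilb}(b)) and
the numbers 29 and 146 (Proposition \ref{count}). As in \cite{GHM},
these two statements use Harbourne's vanishing theorems and the
catalogue \cite{BCH} of small matroids, respectively.

\section{Background}\label{bckgrnd}

Throughout, $k$ is an algebraically closed field. Let $X$ be the blow-up
of distinct points $p_1,\ldots,p_r\in\pr2$. The group $\Cl(X)$ has an
orthogonal basis $L,E_1,\ldots,E_r$ with $L^2=1$ and $E_i^2=-1$, which
we use to identify the class groups for all choices of $r$ points. The
canonical class is $K=-3L+E_1+\cdots+E_r$. The {\it degree\/} of a class
$F$ is $F\cdot L$, and $\chi(F)=1+(F^2-K\cdot F)/2$. The Hilbert
function of $Z=m_1p_1+\cdots+m_rp_r$ is
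$$h_Z(t)=\binom{t+2}{2}-h^0(X,tL-m_1E_1-\cdots-m_rE_r).$$
We write $\nneg(X)$ for the set of classes of prime divisors of
self-intersection at most $-2$, and call it the {\it type\/} of the
points.

\begin{defn}
Let $\N_r$ consist of the following classes:
\begin{itemize}
\item the {\it lines\/} $L-\sum_{i\in I}E_i$ with $|I|\ge3$;
\item the {\it conics\/} $2L-\sum_{i\in I}E_i$ with $|I|\ge6$; and
\item if $r=8$, the {\it cubics\/} $-K-E_j$.
\end{itemize}
We call the elements of $I$ the {\it indices\/} of the line or conic,
and $j$ the {\it double index\/} of the cubic. A {\it formal type\/} for
$r$ points is a subset $S\subseteq\N_r$ such that $C\cdot D\ge0$ for all
distinct $C,D\in S$. It is {\it representable\/} over $k$ if it is the
type of $r$ distinct points of $\pr2_k$. We denote by $\nu(S)$ the
largest size of a subset of $S$ whose members are pairwise orthogonal.
\end{defn}

When we name or count types, we do so up to permutation of the indices.
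The numbered types which we need are displayed in Table \ref{table}.

For $r=8$ let $\Lambda=K^\perp$. This is the even, unimodular, negative
definite lattice $E_8$. Its {\it roots\/} (the elements of square $-2$)
are the classes $E_i-E_j$ with $i\ne j$ and, up to sign, the lines with
three indices, the conics with six indices and the cubics
\cite[Chapter IV]{Ma}. In particular, every root has degree at most 3.
By the Cauchy--Schwarz inequality, roots $C\ne\pm D$ satisfy
$|C\cdot D|\le1$.

The space $\Lambda/2\Lambda$ inherits a nondegenerate bilinear form and
the quadratic form $q(x)=x^2/2\bmod 2$. We will use a classical fact:
\begin{equation}\label{mod2}
\parbox{0.8\textwidth}{\it Reduction modulo $2\Lambda$ is a bijection
from the pairs $\pm D$ of roots to the vectors with $q=1$.}
\end{equation}
To see this, send $x\in\Lambda$ to the set of $i$ for which $x\cdot E_i$
is odd. The pairs of roots go bijectively to the subsets of
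$\{1,\ldots,8\}$ of sizes 2, 3, 6 and 7. These generate all $2^8$
subsets under symmetric difference, so the map identifies
$\Lambda/2\Lambda$ with the set of all subsets. Up to permutation, the
remaining subsets come from $0$, $L-2E_1-E_2$, $E_1+E_2-E_3-E_4$,
$L-E_1-\cdots-E_4+E_5$ and $E_1+\cdots+E_4-E_5-\cdots-E_8$, all of which
have $q=0$.

We also recall some facts about an integral plane cubic $\Gamma$. Given
a smooth point $p_1$, the map $p\mapsto\Oc_\Gamma(p-p_1)$ is a bijection
from the smooth locus to $\Pic^0(\Gamma)$. Every line bundle of degree 3
embeds $\Gamma$ as a plane cubic. The group $\Pic^0(\Gamma)$ is an
elliptic curve, $k^*$ or $(k,+)$ according as $\Gamma$ is smooth, nodal
or cuspidal. The $n$-torsion of an elliptic curve is $(\Z/n)^2$ if
$n\ne0$ in $k$, and is cyclic if $n$ is a power of $\Char(k)$. Over every
$k$ some elliptic curve has points of all finite orders: take any curve
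in characteristic 0 and an ordinary one otherwise
\cite[III.6 and V.3--4]{Si}.

Finally we explain why types classify Hilbert functions. The following
theorem is used only in part (b) of Proposition \ref{hilb}.

\begin{thm}[{\cite[Theorem 8]{H1}, \cite{H2}}]\label{vanish}
If $r\le8$ or the points lie on a conic, then $h^0(X,H)=\chi(H)$ for
every nef class $H$.
\end{thm}

\begin{prop}\label{hilb}
Consider ordered sets of $r$ distinct points such that $r\le8$ or the
points lie on a conic.
\begin{itemize}
\item[(a)] The set $\nneg(X)$ is a formal type, and consists of the
prime divisors $D$ with $K\cdot D\ge0$. If the points lie on a conic,
it consists of the components of that conic whose proper transforms
belong to $\N_r$.
\item[(b)] Two such sets have the same type if and only if they give the
same function $h_Z$ for every choice of multiplicities $m_i\ge0$.
\end{itemize}
\end{prop}

\begin{proof}
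(a) A prime divisor $D$ has $D^2\ge-2-K\cdot D$ by adjunction. If
$K\cdot D<0$, this gives $D^2\ge-1$ and $\chi(D)\ge1$. Suppose that
$K\cdot D\ge0$, so that $D$ has positive degree. We must show that
$D\in\N_r$. If the points lie on a conic, then $-K-L$ is effective and
meets $D$ negatively, so $D$ comes from a component of the conic. If
$r\le8$ and $K\cdot D>0$, then $D$ is a fixed component of the positive
dimensional system $|-K|$, so it has degree at most 2. In both cases
$D$ comes from a line or a smooth conic, and $K\cdot D\ge0$ says that
$D\in\N_r$. If $r\le8$ and $K\cdot D=0$, then $D$ can be regarded as a
nonzero element of $\Lambda$ with $D^2\ge-2$. It is thus a root of
positive degree, and again $D\in\N_r$.

(b) A class of nonnegative degree with $\chi\ge1$ is effective, by
Riemann--Roch and duality. By the proof of (a), these classes and
$\nneg(X)$ generate the monoid of effective classes. So the type
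determines the effective classes, and hence the nef classes. For
effective $F$, Theorem \ref{vanish} gives
$$h^0(X,F)=\max\{\chi(H) : H\text{ is nef and }F-H\text{ is effective}\},$$
the maximum being attained by the moving part of $|F|$. Thus the type
determines every $h_Z$. Conversely, the functions $h_Z$ determine which
classes $tL-\sum m_iE_i$ are effective, since a negative $m_i$ can be
replaced by 0. The set $\nneg(X)$ consists of the effective classes of
square at most $-2$ which are not sums of two nonzero effective classes.
\end{proof}

\section{Four Points On a Line or Seven On a Conic}\label{long}

A formal type for eight points is contained in $\Lambda$ unless it has a
line with at least four indices or a conic with at least seven. In this
section we treat the types which have such a member.

\begin{prop}\label{longprop}
Let $S\not\subset\Lambda$ be a formal type for eight points.
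\begin{itemize}
\item[(a)] If $\nu(S)\le5$, then $S$ is representable over $k$.
\item[(b)] If $\nu(S)=6$, then $S$ is type 112, 128 or 131, and is
representable if and only if $\Char(k)\ne2$.
\item[(c)] If $\nu(S)\ge7$, then $S$ is type 130, and is representable
if and only if $\Char(k)=2$.
\end{itemize}
\end{prop}

A {\it quadrangle\/} is a set of four points, its vertices, no three of
which are collinear. Its six sides form three pairs of opposite sides,
which are the singular members of the pencil of conics through the
vertices. Opposite sides meet in a {\it diagonal point}. We may take the
vertices to be $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ and $(1,1,1)$. The
diagonal points are then $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$. They are
collinear if and only if $\Char(k)=2$, and a line through two of them
contains no vertex.

\begin{lem}\label{desargues}
Let $\ell$ be a line containing no vertex. If $\ell$ misses some
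diagonal point, then a general conic of the pencil meets $\ell$ in two
distinct points. Otherwise no conic of the pencil does.
\end{lem}

\begin{proof}
The pencil defines a morphism $\ell\to\pr1$ of degree 2. A pair of
opposite sides whose diagonal point is off $\ell$ gives a fiber with two
distinct points, and then the general fiber has two points as well. If
$\ell$ contains all three diagonal points, then $\Char(k)=2$ and $\ell$
is $z=x+y$. The conic $\alpha yz+\beta xz+(\alpha+\beta)xy$ restricts on
$\ell$ to $\alpha y^2+\beta x^2$, which is a square.
\end{proof}

\begin{proof}[Proof of Proposition \ref{longprop}]
In each case we first find what the other members of $S$ can be. By
Proposition \ref{hilb}(a) the same restrictions hold for the type of the
points we construct, so no other curves need to be considered.

Suppose $S$ contains a conic $Q$ with at least seven indices. Cubics and
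other conics meet $Q$ negatively. So the rest of $S$ consists of at most
three lines, which join the index not on $Q$ (if there is one) to
disjoint pairs of indices of $Q$. Thus $\nu(S)\le4$. Take a smooth conic
and, if needed, a general point $p$. Cut out each pair by a general line
through $p$, and choose the other points generally on the conic. These
points have type $S$.

Now suppose $S$ contains a line $M$ whose index set $B$ has at least
four elements, and let $A$ be the complement of $B$. Since the other
members meet $M$ nonnegatively, none is a cubic. Each other line has at
most one index in $B$, and so at least two in $A$. Each conic has two
indices in $B$ and four in $A$.

{\it Case 1: $|A|\le3$, or some line of $S$ has at least three indices
in $A$.} Then $S$ has no conic, and at most one line of $S$ has three or
more indices in $A$. Choose points $p_i$, $i\in A$, with exactly the
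collinearities prescribed by $S$. They span at most four lines, any two
of which meet in one of the $p_i$. The members of $S\setminus\{M\}$
correspond to distinct lines among these. Hence $\nu(S)\le|S|\le5$.
Moreover, any two of these members share an index in $A$, and therefore
share none in $B$. Take a general line $\ell$. If $j\in B$ is an index
of a member of $S\setminus\{M\}$, let $p_j$ be the intersection of
$\ell$ with the corresponding line. Otherwise let $p_j$ be a general
point of $\ell$. These points have type $S$.

{\it Case 2: $|A|=|B|=4$, and no line of $S$ has three indices in $A$.}
The points indexed by $A$ must form a quadrangle, which we fix. Each
line of $S\setminus\{M\}$ corresponds to a side and has exactly one
index in $B$. Two members of $S\setminus\{M\}$ can share an index in $B$
only if they are opposite sides. Call such an index {\it diagonal}, and
let $d\le3$ be the number of diagonal indices. They name $d$ of the
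diagonal points.

Suppose some line $\ell$ misses the vertices and contains these $d$
diagonal points and no other. For each side in $S$, place its third
point where it meets $\ell$. For each conic in $S$, place its two
remaining points where a general conic of the pencil meets $\ell$. This
is possible by Lemma \ref{desargues}, because $d\le2$ when $S$ has a
conic. Place any other points generally on $\ell$. Each point of $\ell$
lies on just one member of the pencil, so the eight points are distinct
and have type $S$.

Such a line $\ell$ exists except in two situations. The first is $d=3$
and $\Char(k)\ne2$. Here $S$ is not representable, since the diagonal
points are not collinear. The second is $d=2$ and $\Char(k)=2$. Here $M$
must be represented by the line $\ell$ through all three diagonal
points. If $S$ consists only of $M$ and the four sides having a diagonal
index, we represent it by choosing the last two points generally on
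$\ell$. If $S$ has another member, it is not representable: a conic is
excluded by Lemma \ref{desargues}, and a fifth side meets $\ell$ in the
third diagonal point, which would force $d=3$.

It remains to compute $\nu(S)$ in Case 2. Two members of $S$ are
orthogonal unless they are opposite sides with different indices in $B$.
So $\nu(S)=1+2d+e$, where $e$ counts the conics of $S$ together with the
pairs of opposite sides which have a member in $S$ but no diagonal
index. We have $d+e\le3$. This is clear if there is no conic, and
otherwise it holds because a conic uses two of the four indices in $B$.
Hence $\nu(S)\ge6$ exactly when $d=3$, or $d=2$ and $e=1$, and these are
the exceptions found above. If $d=3$, then $\nu(S)=7$ and $S$ is type
130. If $d=2$ and $e=1$, then $\nu(S)=6$, and $S$ is type 112, 128 or
131 according as it has a conic, five sides or six sides.
\end{proof}

\section{The Case of Eight Smooth Points On a Cubic}\label{cubic}

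In this section $r=8$ and $S$ is a formal type contained in $\Lambda$.
Thus $S$ consists of roots of positive degree.

\begin{prop}\label{rootprop}
A formal type $S\subset\Lambda$ is representable over $k$ if and only if
$\nu(S)\le5$, or $\nu(S)=6$ and $\Char(k)\ne2$, or $\nu(S)=8$ and
$\Char(k)=2$.
\end{prop}

We prepare for the proof with four lemmas. Let $\gen S$ be the subgroup
generated by $S$, let $R(S)$ be the set of roots in $\gen S$, and let
$T$ be the torsion subgroup of $\Lambda/\gen S$. We make $S$ a graph by
joining distinct members $C$ and $D$ by $C\cdot D$ edges.

\begin{lem}\label{graph}
\begin{itemize}
\item[(a)] The set $S$ is linearly independent and is determined by
$R(S)$. No root $E_i-E_j$ lies in $R(S)$.
\item[(b)] Each connected component of $S$ is a path with at most three
vertices. If it has three, all of them are lines.
\end{itemize}
\end{lem}

\begin{proof}
(a) Write an integer combination of members of $S$ as $P-N$, where $P$
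and $N$ are nonnegative combinations with disjoint supports. If both
supports are nonempty, then $P$ and $N$ have positive degree and so are
nonzero, whence $(P-N)^2=P^2+N^2-2P\cdot N\le-4$. It follows that $S$ is
linearly independent, and that each element of $R(S)$ is, up to sign, a
sum of members of $S$. So no element of $R(S)$ has degree 0, and $S$
consists of the elements of $R(S)$ of positive degree which are not sums
of two or more such elements.

(b) If a component has $n$ vertices and $m\ge n-1$ edges, the sum of its
vertices is a nonzero element of $\Lambda$ of square $2m-2n$. Hence
$m=n-1$ and the sum is a root. Its degree is therefore at most 3.
\end{proof}

\begin{lem}\label{period}
The type $S$ is representable over $k$ if and only if there are an
integral plane cubic $\Gamma$ over $k$ and a homomorphism
$\phi:\Lambda\to\Pic^0(\Gamma)$ such that the set of roots in $\ker\phi$
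is $R(S)$.
\end{lem}

\begin{proof}
First let $p_1,\ldots,p_8$ be any distinct smooth points of an integral
cubic $\Gamma$. Identify $\Gamma$ with its proper transform, which has
class $-K$ and is nef. By Proposition \ref{hilb}(a), $\nneg(X)$ is the
set of prime divisors orthogonal to $K$. We claim that the roots killed
by the restriction map $\Lambda\to\Pic^0(\Gamma)$ are those of
$R(\nneg(X))$. The curves of $\nneg(X)$ are disjoint from $\Gamma$,
which gives one inclusion. Conversely, let $D$ be a root with trivial
restriction. Since the points are distinct, $D$ is not of the form
$E_i-E_j$, so we may assume it has positive degree. Then $h^0(X,D+K)=0$
because $(D+K)\cdot\Gamma=-1$, and $h^2(X,D+K)=h^0(X,-D)=0$. As
$\chi(D+K)=0$, we also have $h^1(X,D+K)=0$. So $H^0(X,D)$ maps onto
$H^0(\Gamma,\Oc_\Gamma)$, and $D$ is effective. Its components are
orthogonal to the nef class $-K$, so they lie in $\nneg(X)$. This proves
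the claim.

Suppose $\Gamma$ and $\phi$ are given. Choose a smooth point $p_1$ and
define smooth points $p_i$ by $\Oc_\Gamma(p_i-p_1)=\phi(E_i-E_1)$. They
are distinct by Lemma \ref{graph}(a). Embed $\Gamma$ in $\pr2$ by
$\phi(L-3E_1)\otimes\Oc_\Gamma(3p_1)$. Since $L-3E_1$ and the $E_i-E_1$
generate $\Lambda$, the restriction map is now $\phi$. The claim gives
$R(\nneg(X))=R(S)$, so $\nneg(X)=S$ by Lemma \ref{graph}(a).

Suppose instead that $p_1,\ldots,p_8$ have type $S$. By the claim, it is
enough to find an integral cubic on which they are smooth points. No
four of them are collinear and no seven lie on a conic. A non-integral
cubic through them is therefore the sum of a line through at least two
of them and a conic through at least five. There are only finitely many
such cubics, since five points with no four collinear lie on a unique
conic. By Bezout's theorem, for each $i$ at most one integral cubic
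through the points is singular at $p_i$. As infinitely many cubics pass
through eight points, one of them is as required.
\end{proof}

Let $W(S)$ be the set of subsets $I\subseteq S$ whose sum $\sigma_I$
lies in $2\Lambda$. It is a vector space over $\Z/2$ under symmetric
difference; let $w(S)$ be its dimension. Since $S$ is linearly
independent, $I\mapsto\sigma_I/2$ is an isomorphism from $W(S)$ to the
subgroup of $T$ killed by 2.

\begin{lem}\label{code}
Every nonempty $I\in W(S)$ consists of four or eight pairwise orthogonal
classes, and $\nu(S)\ge8-2^{3-w(S)}$. If the members of $S$ are pairwise
orthogonal, then $w(S)\ge|S|-4$.
\end{lem}

\begin{proof}
If the subgraph on $I$ had an edge, it would have an end vertex $C$, and
$C\cdot\sigma_I=-1$ would be odd. So the members of $I$ are pairwise
orthogonal. Since $(\sigma_I/2)^2=-|I|/2$ is even, $|I|$ is 4 or 8.

Let $U$ be the union of all the $I\in W(S)$. If $C\in I$ and $D\in J$,
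then one of $I$, $J$ and their symmetric difference contains both $C$
and $D$. So the members of $U$ are pairwise orthogonal, and
$\nu(S)\ge|U|$. Each member of $U$ lies in half of the $2^w$ sets $I$,
where $w=w(S)$. Counting incidences gives $2^{w-1}|U|\ge4(2^w-1)$, which
is the inequality.

Finally, the image of $\gen S$ in $\Lambda/2\Lambda$ has dimension
$|S|-w(S)$. If the members of $S$ are pairwise orthogonal, the bilinear
form vanishes on this image, so its dimension is at most 4.
\end{proof}

\begin{lem}\label{frame}
Suppose $C_1,\ldots,C_6\in S$ are pairwise orthogonal.
\begin{itemize}
\item[(a)] There are roots $C_7$ and $C_8$ of nonnegative degree such
that $C_1,\ldots,C_8$ are pairwise orthogonal, and such that
$\pm C_1,\ldots,\pm C_8$ are exactly the roots in
$\gen{C_1,\ldots,C_6}+2\Lambda$.
\item[(b)] If $\nu(S)=6$, then $S$ is type 23, 31, 44, 90 or 95. If
$\nu(S)=7$, then $S$ is type 30, 45 or 96. In these cases $|S|\le7$. If
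$\nu(S)=8$, then $S=\{C_1,\ldots,C_8\}$ and $S$ is type 46.
\end{itemize}
\end{lem}

\begin{proof}
(a) Lemma \ref{code} gives $w(\{C_1,\ldots,C_6\})=2$, so these six
classes span a subspace $V\subset\Lambda/2\Lambda$ of dimension 4. The
bilinear form vanishes on $V$, so $q$ is a nonzero linear function on
$V$, and takes the value 1 exactly eight times. By \eqref{mod2}, exactly
eight pairs of roots reduce into $V$. The product of roots from
different pairs is even and at most 1 in absolute value, so it is 0.

(b) Since $C_1,\ldots,C_8$ is an orthogonal basis of
$\Lambda\otimes\mathbb{Q}$, we have
\begin{equation}\label{parseval}
-2\,x\cdot y=\sum_{i=1}^8(x\cdot C_i)(y\cdot C_i)
\qquad\text{for }x,y\in\Lambda.
\end{equation}
The class $H=L+3K$ lies in $\Lambda$ and has square $-8$, and
$H\cdot x$ is the degree of $x$ for $x\in\Lambda$. So the degrees $d_i$
of the $C_i$ satisfy $\sum d_i^2=16$. At most two of them vanish. Hence
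they are, in some order,
$$3,1,1,1,1,1,1,1\qquad\text{or}\qquad 2,2,2,1,1,1,1,0.$$
In the first case the seven lines avoid the double index of the cubic,
and any two share exactly one index. They form a Fano plane, and the
eight classes form type 46. In the second case the three conics omit
three disjoint pairs of indices, and each line has one index from each
pair. Viewed as binary words of length 3, the four lines have mutual
distance 2, so they are the four words of one parity. The seven classes
of positive degree then form type 96.

If $S\subseteq\{C_1,\ldots,C_8\}$, then $S$ arises by deleting at most
two members from type 46 or at most one from type 96. By symmetry only
the degrees of the deleted members matter. From type 46, deleting a
line, the cubic, two lines, or a line and the cubic gives type 45, 30,
44 or 23, respectively. From type 96, deleting a line or a conic gives
type 95 or 90.

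Suppose finally that $D\in S$ is none of the $C_i$. Each $D\cdot C_i$ is
0 or $\pm1$, and by \eqref{parseval} exactly four are nonzero. By Lemma
\ref{graph}(b), $D$ has at most two neighbors in $S$. So it has exactly
two among $C_1,\ldots,C_6$, and these two and $D$ are lines. Now
\eqref{parseval} with $x=D$ and $y=H$ gives
$$(D\cdot C_7)d_7+(D\cdot C_8)d_8=-4.$$
In the second case above one of $d_7,d_8$ is 0 and the other is at most
2, so this is impossible. Hence we are in the first case, with (say)
$C_7$ a line, $C_8$ the cubic, and $D\cdot C_7=D\cdot C_8=-1$. Thus
$C_7,C_8\notin S$, and $D$ joins the double index of $C_8$ to two
indices of $C_7$. Any two such lines meet negatively, so
$S=\{C_1,\ldots,C_6,D\}$. This is type 31, which has $\nu=6$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rootprop}]
We apply Lemma \ref{period}. Suppose first that $\nu(S)\le5$, or that
$\nu(S)=6$ and $\Char(k)\ne2$. Let $S$ have $n_i$ components with $i$
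vertices. By Lemma \ref{graph}(b), the intersection matrix of $S$ has
determinant $\pm2^{n_1}3^{n_2}4^{n_3}$. This is divisible by $|T|^2$,
because $|T|$ is the index of $\gen S$ in an integral lattice. So $T$ is
the product of a 2-group and a 3-group, and the 3-group is cyclic unless
$n_2=4$ and $\Lambda/\gen S=T\cong(\Z/3)^2$. In that event we obtain
$\phi$ by embedding $T$ in $\Pic^0(\Gamma)$, with $\Gamma$ smooth if
$\Char(k)\ne3$ and cuspidal if $\Char(k)=3$.

So assume the 3-group is cyclic. By Lemma \ref{code}, the 2-group is
cyclic if $\nu(S)\le5$, and is generated by two elements if $\nu(S)=6$.
In either case, by our assumption on $k$, we can embed $T$ in
$G=\Pic^0(\Gamma)$, where $\Gamma$ is a smooth cubic with points of all
finite orders. Write $\Lambda/\gen S=T\oplus\Z^m$. The extensions of the
embedding to $\Lambda/\gen S$ are parametrized by the irreducible
variety $G^m$. Those which kill a given nonzero element form a proper
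closed subset, which is empty if the element lies in $T$, and is a fiber
of a nonconstant morphism $G^m\to G$ otherwise. There are finitely many
roots, so a general extension kills no root outside $R(S)$.

Next suppose that $\nu(S)=8$ and $\Char(k)=2$. By Lemma \ref{frame}, the
only roots in $\gen S+2\Lambda$ are the members of $S$ and their
negatives. We obtain $\phi$ by embedding $\Lambda/(\gen S+2\Lambda)$ in
$(k,+)$, the group of a cuspidal cubic.

Conversely, suppose $\phi$ exists and $\nu(S)\ge6$. Let $S'\subseteq S$
consist of $n=\min\{\nu(S),7\}$ pairwise orthogonal classes. By Lemma
\ref{code}, $w(S')\ge n-4$, and each nonempty $I\in W(S')$ has four
elements. Thus $\sigma_I/2$ is a root, and it is not in $\gen S$ because
$S$ is linearly independent. So $I\mapsto\phi(\sigma_I/2)$ is an
injective homomorphism on $W(S')$, and $\Pic^0(\Gamma)$ contains
$(\Z/2)^{n-4}$. Unless $\nu(S)=6$ and $\Char(k)\ne2$, this forces
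$\Gamma$ to be cuspidal and $\Char(k)$ to be 2. Then $\phi$ kills
$2\Lambda$, so it kills all eight roots $C_i$ of Lemma \ref{frame}(a).
They therefore lie in $\gen S$. Hence $|S|=8$, and $\nu(S)=8$ by Lemma
\ref{frame}(b).
\end{proof}

\section{The Classification for $r=7$ or 8 Points}\label{conftypes}

We can now state the main results.

\begin{thm}\label{thm8}
Let $S$ be a formal type for eight points, and let $k$ be an
algebraically closed field.
\begin{itemize}
\item[(a)] If $\nu(S)\le5$, then $S$ is representable over $k$.
\item[(b)] The types with $\nu(S)=6$ are 23, 31, 44, 90, 95, 112, 128
and 131. They are representable over $k$ exactly when $\Char(k)\ne2$.
\item[(c)] The types with $\nu(S)\ge7$ are 46 and 130, which are
representable over $k$ exactly when $\Char(k)=2$, and 30, 45 and 96,
which are representable over no $k$.
\end{itemize}
\end{thm}

\begin{proof}
If $S\not\subset\Lambda$, use Proposition \ref{longprop}. If
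$S\subset\Lambda$, use Proposition \ref{rootprop} and Lemma
\ref{frame}(b).
\end{proof}

\begin{thm}\label{thm7}
A formal type for $r\le7$ points is representable over every
algebraically closed field, with two exceptions. The seven lines of the
Fano plane are representable exactly in characteristic 2, and six of
these lines are representable exactly in the other characteristics.
\end{thm}

The exceptions are the seven point types numbered 24 and 23 in
\cite{GHM}.

\begin{proof}
Regard the type $S$ as a formal type for eight points. If $\nu(S)\le5$,
represent it by Theorem \ref{thm8} and discard the last $8-r$ points.
Blowing up does not increase self-intersections, so every curve in the
type of the remaining points comes from a member of $S$. No member of
$S$ passes through a discarded point, so this type is $S$.

If $\nu(S)\ge6$, then $S$ is an entry of Table \ref{table} with an
unused index. So $r=7$, and $S$ consists of six or seven lines of the
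Fano plane. In either case, points of type $S$ must be the vertices and
diagonal points of a quadrangle. Conversely, the type of such seven
points contains the six sides, so it has $\nu\ge6$ and is one of these
two. It has seven lines exactly when the diagonal points are collinear,
that is, when $\Char(k)=2$.
\end{proof}

\begin{rem}\label{rem95}
Theorem \ref{thm8} differs from \cite[Theorem 5.7]{GHM} only in
excluding type 95 in characteristic 2. Here is a direct check, in the
notation of Table \ref{table}. Given points of type 95, the points a, g
and h form a triangle whose sides contain none of the other five points.
The quadratic transformation centered at a, g and h therefore yields
eight distinct points with the same blow-up. It acts on classes by
$x\mapsto x+(x\cdot\rho)\rho$, where
$\rho=L-E_{\rm a}-E_{\rm g}-E_{\rm h}$, so the new points have type
\begin{center}
1: abc, ade, cdf, bef; \quad 2: bcdegh, abdfgh.
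\end{center}
Interchanging b and c gives type 90, which is shown in \cite{GHM} not to
occur in characteristic 2. Alternatively, the $(-2)$-curves of type 95
form the diagram $6A_1$, which by \cite[Theorem 1.2]{St} occurs on no
weak del Pezzo surface in characteristic 2.
\end{rem}

The proofs above did not require knowing how many types there are. We
close by counting them. A formal type consisting of lines is the same
thing as a simple matroid of rank at most 3. By \cite{BCH} there are 69
of these on eight points and 24 on seven points, and in 14 of the 24 no
line has more than three points.

\begin{prop}\label{count}
There are 29 formal types for seven points and 146 for eight points.
Hence 29 and 143 of them, respectively, are representable over some
field.
\end{prop}

\begin{proof}
A seven point type has at most one conic. A conic with seven indices
allows no other member, and a conic with six allows 0, 1, 2 or 3 lines
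through the remaining index. This gives $24+1+4=29$ types, of which
$14+4=18$ are orthogonal to $K$.

Let $r=8$. There are 69 types consisting of lines. In a type containing
a cubic, the other members form an arbitrary seven point type orthogonal
to $K$ which avoids the double index; this gives 18 types. By Section
\ref{long}, 5 types have a conic with at least seven indices. Types with
both a conic and a line with four indices fall under Case 2 of that
section. One has two conics. If there is one conic, each of the other
two indices in $B$ lies on 0, 1 or 2 sides. This gives six unordered
choices, and the choice $(1,1)$ splits according as the two sides are
opposite or not. So there are 8 such types.

The remaining types lie in $\Lambda$ and consist of lines and at least
one conic. The conics omit disjoint pairs of indices, and each line must
meet every omitted pair.
\begin{itemize}
\item With four conics there is no line, which gives 1 type.
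\item With three conics, the lines are binary words of length 3 at
mutual distance at least 2. For $0,\ldots,4$ lines there are $1,1,2,1,1$
possibilities, which gives 6 types.
\item With two conics, let the omitted pairs be ef and gh. If a line
such as efg contains a whole pair, there are 0, 1 or 2 more lines,
through eh or fh. Otherwise the lines are the filled cells of a
$2\times2$ array with rows e, f, columns g, h and entries among a, b, c,
d, with no repetition in a row or column. For $0,\ldots,4$ cells there
are $1,1,3,2,3$ possibilities. This gives $3+10=13$ types.
\item With one conic, omitting gh, the lines through just one of g and h
form two edge-disjoint matchings on the other six indices. Their union
consists of paths and even cycles. There are 11 such graphs without a
cycle and 3 with one. Up to symmetry each splits into two matchings in
one way, except that the unions of paths with vertex counts $(2,2,1,1)$,
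$(2,2,2)$ and $(4,2)$ split in two ways. Of these 17 possibilities, 9
have an isolated vertex, and exactly these allow a line through g and h
to be added. This gives 26 types.
\end{itemize}
The total is $69+18+5+8+1+6+13+26=146$. The last assertion follows from
Theorems \ref{thm8} and \ref{thm7}.
\end{proof}

Over a fixed field, then, sets of eight points fall into 141 classes
according to the Hilbert functions of the fat point subschemes they
support if the characteristic is not 2, and into 135 classes if it is 2.
Sets of seven points fall into 28 classes in every characteristic.

\section{The Table}\label{tables}

The numbering and notation are those of \cite{GHM}. The letters a to h
stand for the indices 1 to 8. Lines are listed after ``1:'' and conics
after ``2:'', and ``3: abcdefgh'' is the cubic with double index h. The
last column gives the characteristics in which the type is
representable.

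\begin{table}[ht]
{\small
\begin{tabular}{rclc}
No. & $\nu$ & Type & $\Char(k)$\\
\hline
23 & 6 & 1: abc, ade, afg, bdf, beg, cdg & $\ne2$\\
31 & 6 & 1: abc, ade, afg, bdf, beg, cdg, ceh & $\ne2$\\
44 & 6 & 1: abc, ade, afg, bdf, beg; 3: abcdefgh & $\ne2$\\
90 & 6 & 1: abc, ade, bdf, cef; 2: bcdegh, acdfgh & $\ne2$\\
95 & 6 & 1: abc, ade, bdf; 2: bcdegh, acdfgh, abefgh & $\ne2$\\
30 & 7 & 1: abc, ade, afg, bdf, beg, cdg, cef & none\\
45 & 7 & 1: abc, ade, afg, bdf, beg, cdg; 3: abcdefgh & none\\
96 & 7 & 1: abc, ade, bdf, cef; 2: bcdegh, acdfgh, abefgh & none\\
46 & 8 & 1: abc, ade, afg, bdf, beg, cdg, cef; 3: abcdefgh & $2$\\
\hline
112 & 6 & 1: abc, ade, bdf, cef, afgh; 2: bcdegh & $\ne2$\\
128 & 6 & 1: abc, ade, afg, bdf, beg, cdgh & $\ne2$\\
131 & 6 & 1: abc, ade, afg, bdf, beg, dgh, cefh & $\ne2$\\
130 & 7 & 1: abc, ade, afg, bdf, beg, cdg, cefh & $2$\\
\end{tabular}
}
\medskip
\caption{The formal types for eight points with $\nu\ge6$}\label{table}
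\end{table}

\end{document}
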